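\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{hyps}{Hypotheses}
\renewcommand{\thehyps}{\Alph{hyps}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\title{Sharp thresholds between spreading and vanishing under a forced speed\\ in periodic and random landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a population subject to an Allee effect, whose favourable zone recedes at speed $c$ across a fixed heterogeneous landscape in $\R^N$. For a homogeneous landscape, Bouhours and Giletti found three ranges of speeds. In the middle range the outcome depends on the initial datum, and they proved that the threshold is sharp in cylinders of bounded section. We establish the three ranges in every stationary ergodic monostable landscape. Our main result is that the threshold in the initial datum is sharp, in every dimension, when the landscape is periodic or has a finite range of dependence, and also in every ergodic landscape on the line: any population strictly larger than a surviving one spreads. The proof uses no spatial symmetry. It rests on an expansion of the time derivative along paths. This also yields an instability theorem for arbitrary landscapes and arbitrary growth laws, including strong Allee effects.
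\end{abstract}

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
\partial_t u-Lu=f(x,x\cdot e-ct,u),\quad t>0,\ x\in\R^N,\qquad L=\operatorname{div}(A(x)\nabla\,\cdot\,),
\end{equation}
where $N\ge1$, $e$ is a unit vector and $c>0$. The dependence on $x$ describes a landscape, which stays in place. The dependence on $x\cdot e-ct$ describes a climate, which moves. We call $x\cdot e-ct$ the \emph{lead} of the point $(t,x)$. We ask which initial populations survive, and how abruptly survival sets in as the initial population grows.

\subsection{Motivation}

Equations with a forced speed model species that must follow a shifting climate; see \cite{BDNZ,BR,LBSF} and the survey \cite{LWY}. Under the KPP condition, survival does not depend on the size of the initial population. Allee effects, explored numerically in \cite{RRBK}, change this. Bouhours and Giletti \cite{BG} considered a receding favourable zone in which the growth law tends to a homogeneous monostable function $g$, with minimal wave speed $c^*$. They proved that all compactly supported data spread if $c<2\sqrt{g'(0)}$, that all vanish if $c\ge c^*$, and that both outcomes occur in between. They obtained a sharp threshold in $c$. For cylinders of bounded section they also obtained a sharp threshold in the initial datum, and they left the whole space open when $N\ge2$.

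In that model nothing varies in the direction of the shift except the climate itself. Real species have to cross a terrain whose quality changes from place to place. Once this is allowed there is no frame in which the problem is autonomous, and the stationary solutions used in \cite{BG} are no longer available.

The other proofs of sharp thresholds are also tied to spatial symmetry. They use scaling \cite{Z06}, reflections and the zero number \cite{DM}, moving planes and the instability created by spatial derivatives \cite{P}, or energy and radial symmetry \cite{MZ}. Heterogeneous equations are considered in \cite{Na}, starting from a threshold solution assumed to converge to an unstable state. There is a real obstacle here: with a static climate and a strong Allee effect, a good patch can carry a stable localized population which attracts a whole interval of data. We know of no earlier sharp threshold theorem of this kind in a random medium. We show that a receding climate forces sharpness, whatever the local structure of the landscape.

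\subsection{Assumptions}

Fix $\Lambda\ge1$ and $r_0>0$. A \emph{landscape} is a pair $(A,g)$ with the following properties.

\begin{hyps}\label{hA}
\begin{enumerate}[$(1)$]
\item $A$ is symmetric, $\Lambda^{-1}I\le A\le\Lambda I$, and $A$, $\nabla A$ are $\Lambda$-Lipschitz.
\item $g:\R^N\times[0,1]\to\R$ satisfies $g(x,0)=g(x,1)=0$ and $g(x,s)\ge r_0s(1-s)$. Moreover $\partial_sg$ is bounded by $\Lambda$ and $\Lambda$-Lipschitz.
\end{enumerate}
\end{hyps}

No KPP condition is imposed. The climate acts through $f=f(x,\xi,s)$.

\begin{hyps}\label{hB}
\begin{enumerate}[$(1)$]
\item $f(x,\xi,0)=0\ge f(x,\xi,1)$, and $\partial_sf$ is bounded by $\Lambda$ and $\Lambda$-Lipschitz.
\item $f$ is nondecreasing in $\xi$.
\item There are $\nu>0$ and $\xi_0\in\R$ such that $f(x,\xi,s)\le-\nu s$ for $\xi\le\xi_0$.
\item $\partial_sf(x,\xi,s)\to\partial_sg(x,s)$ as $\xi\to+\infty$, uniformly in $(x,s)$.
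\end{enumerate}
\end{hyps}

A random landscape is \emph{stationary ergodic} if its law is invariant and ergodic under the translations of $\Z^N$. This includes deterministic $\Z^N$-periodic landscapes. It has a \emph{finite range of dependence} if its restrictions to any two sets farther apart than some fixed distance are independent. No recurrence is asked of $f$.

Initial data belong to the set $\D$ of measurable, compactly supported functions with values in $[0,1]$ that are not zero almost everywhere. We write $u_0\prec v_0$ if $v_0-u_0\in\D$. The corresponding solutions are denoted by $u$ and $v$.

Without the climate, a stationary ergodic landscape is invaded along the sets $tW$, where $W$ is a deterministic convex body containing $0$ in its interior (Section~\ref{sec:pass}). Let $W_0$ be the body associated with the KPP landscape
$$\big(A,\ r(x)s(1-s)\big),\qquad r(x)=\partial_sg(x,0).$$
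We shall see that $W_0\subset W$. The two critical speeds are
$$c_0=\max_{z\in W_0}z\cdot e\ \le\ c^*=\max_{z\in W}z\cdot e.$$
In the homogeneous case with $A=I$, they are $2\sqrt{g'(0)}$ and the minimal wave speed \cite{AW}. They often differ. For instance, let $A=I$ and $g=s(1-s)(r(x)+16s)$ with $1\le r\le2$. Comparison with the explicit speed of \cite{HR} gives $c^*>2\sqrt2\ge c_0$.

\subsection{Main results}

We adapt the terminology of \cite{BG}.

\begin{Def}
A solution $u$ of \eqref{eq}
\begin{itemize}
\item \textbf{vanishes} if $\|u(t,\cdot)\|_\infty\to0$ as $t\to\infty$;
\item \textbf{spreads} if $c<c^*$ and, for each $\eps>0$, there is $R$ such that for every compact $K\subset\operatorname{int}W$ and all large $t$, we have $u(t,\cdot)\ge1-\eps$ on $tK\cap\{x\cdot e\ge ct+R\}$;
\item is \textbf{grounded} if it does not vanish and, for each $\theta>0$, we have $|x\cdot e-ct|=o(t)$ uniformly on the set where $u(t,x)\ge\theta$.
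\end{itemize}
\end{Def}

Every solution is small outside $(1+\eps)tW$ and where the lead is very negative. So a spreading solution fills all the room available to it.

In the next three theorems the landscape is stationary ergodic and Hypotheses~\ref{hA} and~\ref{hB} hold. The conclusions hold almost surely, and the exceptional set does not depend on $e$, $f$, $c$ or the initial data.

\begin{Th}\label{th:ranges}
\begin{enumerate}[$(i)$]
\item If $c<c_0$, every solution spreads.
\item If $c_0<c<c^*$, every solution spreads, vanishes or is grounded. Some data spread, and small multiples of any given datum vanish.
\item If $c>c^*$, every solution vanishes.
\end{enumerate}
\end{Th}

\begin{Th}\label{th:speed}
Each $u_0\in\D$ has a threshold speed $c(u_0)\in[c_0,c^*]$ such that the solution spreads if $c<c(u_0)$ and vanishes if $c>c(u_0)$. If $c=c(u_0)\in(c_0,c^*)$, the solution is grounded.
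\end{Th}

Our main result concerns the dependence on the initial datum.

\begin{Th}\label{th:main}
Assume that the landscape is periodic, or that it has a finite range of dependence, or that $N=1$. Let $c_0<c<c^*$.
\begin{enumerate}[$(i)$]
\item If $u_0\prec v_0$ and $u$ does not vanish, then $v$ spreads.
\item Let $(u_{0,\sigma})_{\sigma>0}\subset\D$ be increasing for $\prec$ and continuous in $L^1$. There is $\sigma_*\in[0,\infty]$ such that $u_\sigma$ vanishes for $\sigma<\sigma_*$ and spreads for $\sigma>\sigma_*$. If $0<\sigma_*<\infty$, then $u_{\sigma_*}$ is grounded.
\item Grounded solutions are exponentially unstable: if $\zeta$ solves the equation linearized at a grounded solution, with datum in $\D$, then $\limsup_{t\to\infty}t^{-1}\ln\|\zeta(t,\cdot)\|_\infty>0$.
\end{enumerate}
\end{Th}

The supports of the data need not increase strictly, as they must in \cite{BG}. For a grounded solution, the bound $o(t)$ on the lead improves to $O(\ln t)$ under finite range of dependence, and to $O(1)$ in the periodic case (Section~\ref{sec:sparse}).

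The mechanism behind Theorem~\ref{th:main} needs neither recurrence nor a monostable reaction. Keep Hypothesis~\ref{hA}(1) and consider
\begin{equation}\label{gen}
\partial_tu-Lu=F(t,x,u),
\end{equation}
where $F(t,x,0)=0\ge F(t,x,1)$, $\partial_sF$ is bounded and Lipschitz, and \emph{$F$ is nonincreasing in $t$}. We let $\Lambda$ bound $|\partial_sF|$ and its Lipschitz constant in $s$. Equation \eqref{eq} is of this form. We say that \emph{$0$ is linearly stable} if there is $\gamma>0$ such that, for every $a>0$,
\begin{equation}\label{stab}
\partial_t\phi-L\phi=\partial_sF(t,x,0)\phi,\quad \phi(0,x)=e^{-a|x|^2}\qquad\Longrightarrow\qquad\|\phi(t,\cdot)\|_\infty\le C_ae^{-\gamma t}.
\end{equation}
This holds under a strong Allee effect, $\sup\partial_sF(t,x,0)<0$. It also holds for \eqref{eq} when $c>c_0$ (Lemma~\ref{lem:stab}).

\begin{Th}\label{th:gen}
Assume that $0$ is linearly stable for \eqref{gen}, that $u_0\prec v_0$, and that $u$ does not vanish. Then there is $\theta>0$ such that, for every $T$, there is a point $x$ at which $v(\cdot,x)\ge\theta$ throughout a time interval of length $T$.

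In particular, for \eqref{eq} under Hypotheses~\ref{hB}$(1)$--$(3)$ alone, with $0$ linearly stable, the lead is unbounded above on the set $\{v\ge\theta\}$. Hence at most one member of an increasing family survives at bounded distance from the edge of the climate.
\end{Th}

Here is the idea. Since the environment deteriorates, $\partial_tu$ is a subsolution of the linearized equation. We write its positive part as an integral over paths. By \eqref{stab}, the paths that matter spend a positive fraction of their time where $u$ is not small. If these places are soon abandoned, then $\partial_tu$ is negative nearby, and each visit costs a fixed factor which positive solutions of the linearized equation do not pay. Yet $(\partial_tu)^+$ cannot decay if the population is to advance. So these positive solutions grow exponentially, and this is impossible for almost every member of an increasing family. In a random landscape a population can linger in exceptionally slow regions, and we use lattice animals to show that no path meets enough of them.

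The generic stability step is in the spirit of Hirsch \cite{H}. Deducing sharpness from exponential instability is the strategy of Pol\'a\v cik \cite{P}.

\begin{Rk}
The endpoint $c=c_0$, which \cite{BG} covers in the homogeneous case, is not treated here. At $c=c^*>c_0$ we prove vanishing only for periodic landscapes (Section~\ref{sec:gen}). We do not study the limiting profile near the edge. For a general ergodic landscape with $N\ge2$, Theorem~\ref{th:speed} gives sharpness along a given family for all but countably many $c$, because $\sigma\mapsto c(u_{0,\sigma})$ is monotone. We do not know whether exceptional speeds exist in that generality.
\end{Rk}

\medskip\noindent\textbf{\underline{Organisation of the paper}}\medskip

Section~\ref{sec:inv} studies the invasion of the landscape and gives a finite-time criterion for spreading. Section~\ref{sec:ranges} proves Theorem~\ref{th:ranges}. Section~\ref{sec:sharp} contains the estimate on the time derivative and the proofs of Theorems~\ref{th:speed} and~\ref{th:main}. Theorem~\ref{th:gen} is proved in Section~\ref{sec:gen}. The appendix collects the parabolic estimates used throughout, and two auxiliary proofs. The letter $C$ denotes constants that may change from line to line.

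\section{Invasion of the landscape}\label{sec:inv}

We call $\partial_tU-LU=g(x,U)$ the \emph{free equation}. A function \emph{has a seed at $(t,a)$} if it is at least $1/2$ on $\{t\}\times B_1(a)$. Hypotheses~\ref{hB} give $f\le g$ and, for each $\rho>0$,
\begin{equation}\label{fg}
f(x,\xi,s)\ge g(x,s)-s/\rho\quad\text{for all large }\xi.
\end{equation}
We start from a uniform and local form of the hair-trigger effect, proved in Appendix~\ref{app:hair}.

\begin{Lemma}\label{lem:hair}
Let $\theta,\eps\in(0,1)$ and $R>0$. There are $T\ge1$ and $\rho>R$, depending only on $\theta,\eps,R,N,\Lambda,r_0$, with the following property. If $0\le q\le1$ satisfies
$$\partial_tq-Lq\ge r_0q(1-q)-q/\rho\ \text{ in }(0,T]\times B_\rho(x_0),\qquad q(0,\cdot)\ge\theta\ \text{ on }B_\theta(x_0),$$
then $q>1-\eps$ on $[T/2,T]\times\overline B_R(x_0)$.
\end{Lemma}

\begin{Lemma}\label{lem:cone}
There is $\delta>0$ such that, for all $\theta,\eps\in(0,1)$, the following holds with some $C$ that is uniform for bounded $c$. If $u$ solves \eqref{eq}, $t_0\ge1$ and $u(t_0,x_0)\ge\theta$, then $u(t,x)\ge1-\eps$ whenever
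$$t\ge t_0+C+|x-x_0|/\delta\quad\text{and}\quad\min(x_0\cdot e,x\cdot e)\ge ct+C.$$
For the free equation the second condition is not needed.
\end{Lemma}

\begin{proof}
The gradient bound and Lemma~\ref{lem:hair} give a seed at $x_0$ after a bounded time. Let $T_1$ be the time in Lemma~\ref{lem:hair} for $\theta=\eps=1/2$ and $R=2$. A seed at $(s,y)$ produces a seed at $(s',y')$ whenever $|y'-y|\le1$ and $s'-s\in[T_1/2,T_1]$. By such steps we can follow the segment from $x_0$ to $x$ in any prescribed time larger than $T_1(1+|x-x_0|)$. One more use of Lemma~\ref{lem:hair} gives the level $1-\eps$. The second condition ensures that \eqref{fg} holds in all the cylinders used. Take $\delta=1/T_1$.
\end{proof}

\begin{Lemma}\label{lem:behind}
Assume only Hypotheses~\ref{hB}$(1)$--$(3)$. Given a solution $u$ and $\theta>0$, there is $C$ such that
$$t\ge1,\ u(t,x)\ge\theta\quad\Longrightarrow\quad|x|\le Ct\ \text{ and }\ x\cdot e\ge ct-C.$$
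\end{Lemma}

\begin{proof}
The first bound follows from \eqref{gaussu}. It implies the second for bounded $t$. Next, $\partial_tu-Lu+\nu u\le(\Lambda+\nu)\one_{\{x\cdot e>ct+\xi_0\}}$. With $p$ the heat kernel of $L$, this gives for $t\ge T$
$$u(t,x)\le e^{-\nu T}+(\Lambda+\nu)\int_0^T\!\!\int_{y\cdot e>c(t-T)+\xi_0}p(s,x,y)\,dy\,ds.$$
Choose $T$ with $e^{-\nu T}<\theta/2$. By \eqref{gauss}, the last term is less than $\theta/2$ if $ct-x\cdot e$ is large.
\end{proof}

\subsection{Passage times and the asymptotic shape}\label{sec:pass}

Asymptotic shapes in heterogeneous media go back to \cite{GF}. We follow the subadditive method of \cite{LZ,Z22}. Let $U_a$ be the free solution with datum $\frac12\one_{B_1(a)}$, and set
$$\tau(a,b)=\inf\{t\ge1:\ U_a(t,\cdot)>1/2\text{ on }\overline B_1(b)\}.$$
Comparison, \eqref{gaussu} and Lemma~\ref{lem:cone} give
\begin{equation}\label{sub}
\tau(a,b')\le\tau(a,b)+\tau(b,b'),\qquad |a-b|/C\le\tau(a,b)\le C(1+|a-b|).
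\end{equation}
For $k\in\Z^N$, Kingman's subadditive ergodic theorem \cite{K} shows that $\tau(0,nk)/n$ converges almost surely and in $L^1$. By \eqref{sub} the limit is invariant under all integer translations. It therefore equals the constant
$$\mu(k)=\inf_n\E\,\tau(0,nk)/n.$$
The function $\mu$ is subadditive and positively homogeneous. It extends to a convex function on $\R^N$ comparable to $|x|$. Approximating directions by rational ones and using \eqref{sub}, we get almost surely
\begin{equation}\label{shape}
\tau(0,x)=\mu(x)+o(|x|)\quad\text{as }|x|\to\infty.
\end{equation}
We define $W=\{\mu\le1\}$, so that $x\cdot e\le c^*\mu(x)$. We write $\tilde U_a$, $\tilde\tau$ for the corresponding objects in the KPP landscape.

Suppose that $t\ge1$ and $U_0(t,x)\ge\eta>0$. By Harnack's inequality, $U_0(t+1,\cdot)\ge\eta/C$ on a ball of fixed radius around $x$. The subsolution \eqref{subsol}, followed by Lemma~\ref{lem:cone}, then gives
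\begin{equation}\label{growth}
U_0(t,x)\ge\eta\quad\Longrightarrow\quad\tau(0,x)\le t+\frac4{r_0}\ln\frac1\eta+C.
\end{equation}

Now let $u$ solve \eqref{eq}. We claim that $u(1,\cdot)\le U_0(T,\cdot)$ for large $T$. Indeed $u(1,\cdot)<1$, and $u(1,x)\le C_0e^{-|x|^2/C_0}$ for some $C_0$. By \eqref{gauss} there is $T_0$ with $U_0(T_0,x)\ge C^{-1}e^{-|x|^2/(2C_0)}$. Since $U_0$ has a seed at $(t,0)$ for all large $t$, we have $U_0(T,\cdot)\ge U_0(T_0,\cdot)$ for all large $T$. This proves the claim outside a fixed ball. Inside the ball it follows from $U_0\to1$. As $f\le g$, we deduce from \eqref{growth} that, for each $\theta>0$,
\begin{equation}\label{upper}
t\ge1,\ u(t,x)\ge\theta\quad\Longrightarrow\quad\tau(0,x)\le t+C.
\end{equation}

\subsection{A criterion for spreading}\label{sec:crit}

Let $Z$ be the countable set of nonzero rational points of $\operatorname{int}W$, and fix $z\in Z$. Since $\mu(z)<1$, there is an integer $h\ge1$ such that $k=hz\in\Z^N$ and $\E\,\tau(0,k)<h$.

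Define $\tau^\rho(a)$ like $\tau(a,a+k)$, but for the Dirichlet problem in $B_\rho(a)$ with reaction $g(x,s)-s/\rho$. By Lemma~\ref{lem:hair}, $\tau^\rho(a)$ is bounded by a deterministic constant $T_k$ for all large $\rho$. As $\rho\to\infty$, the Dirichlet solutions increase to $U_a$, locally uniformly for $t>0$. Hence $\tau^\rho(a)$ decreases to $\tau(a,a+k)$. We fix $\rho$ such that $\E\,\tau^\rho(0)<h$, and set
$$S_n(a)=\sum_{j=0}^{n-1}\big(\tau^\rho(a+jk)-h\big),\qquad D_0(a)=\sup_{n\ge0}S_n(a),\qquad D(x)=\inf_{a\in\Z^N}\big(D_0(a)+|x-a|\big).$$
Thus $D=D_z$ bounds the worst delay suffered by an invasion that starts at $x$ and aims at the velocity $z$.

By Birkhoff's theorem, $S_n(0)/n$ converges to a limit with negative mean. So $\Pb(D_0(0)\le R)>0$ for some $R$. By the ergodic theorem on $\Z^N$, the set $\{D_0\le R\}$ has the same positive asymptotic density in the dilates of every rectangle. Therefore, almost surely,
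\begin{equation}\label{D}
D\text{ is finite and $1$-Lipschitz},\qquad D(x)=o(|x|)\text{ as }|x|\to\infty.
\end{equation}
From now on we fix a landscape for which \eqref{shape} and \eqref{D} hold for every $z\in Z$, as well as their analogues in the KPP landscape.

\begin{Prop}\label{prop:crit}
Let $z\in Z$ and $\theta>0$. There is $C_1$ such that, for every $c\in(0,z\cdot e)$, a solution $u$ of \eqref{eq} spreads as soon as there is a point $(t_0,x_0)$ with
\begin{equation}\label{crit}
t_0\ge1,\qquad u(t_0,x_0)\ge\theta,\qquad x_0\cdot e-ct_0\ge C_1(1+D_z(x_0)).
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1: one velocity.} Put $d=1+D_z(x_0)$ and choose $a\in\Z^N$ with $D_0(a)+|a-x_0|\le d$. If $C_1$ is large, Lemma~\ref{lem:cone} gives a seed at $(t_1,a)$ with $1\le t_1\le t_0+Cd$. Let $s_n=t_1+nh+S_n(a)$. Then
\begin{equation}\label{lead}
(a+nk)\cdot e-cs_n\ge(C_1-C)d+nh(z\cdot e-c).
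\end{equation}
If $C_1$ is large, \eqref{fg} holds in each cylinder $[s_n,s_n+T_k]\times B_\rho(a+nk)$. Since $s_{n+1}-s_n=\tau^\rho(a+nk)$, induction shows that
\begin{equation}\label{ray}
u\text{ has a seed at }(s_n,a+nhz)\text{ for every }n,\qquad 1\le s_n\le nh+O(1).
\end{equation}

\emph{Step 2: all velocities.} Let $z'\in Z$ with $z'\cdot e>c$. By \eqref{lead} and \eqref{D}, the points in \eqref{ray} satisfy \eqref{crit} for $z'$ and $\theta=1/2$ when $n$ is large. So \eqref{ray} also holds for $z'$, with other values of $a$, $h$ and $s_n$.

\emph{Step 3: conclusion.} Given $\eps$, let $R$ be the constant of Lemma~\ref{lem:cone} for $\theta=1/2$. Consider sequences with $t_i\to\infty$, $x_i/t_i\to y\in\operatorname{int}W$ and $x_i\cdot e\ge ct_i+R$. It suffices to show that $u(t_i,x_i)\ge1-\eps$ for large $i$. Note that $y\cdot e\ge c$. Choose $\lambda>1$ with $\lambda y\in\operatorname{int}W$, and then $\eta>0$ such that
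$$(1+\eta)/\lambda+2\eta|y|/\delta<1.$$
Choose $z'\in Z$ so close to $\lambda y$ that $y'=(1+\eta)z'/\lambda$ satisfies $y'\cdot e>c$ and $|y'-y|\le2\eta|y|$. By Step 2 there are seeds at positions $t_iy'+O(1)$, at times not exceeding $(1+\eta)t_i/\lambda+O(1)$. Lemma~\ref{lem:cone} applies between these seeds and $(t_i,x_i)$.
\end{proof}

Let $c<c^*$ and choose $z\in Z$ with $z\cdot e>c$. Proposition~\ref{prop:crit} and Lemma~\ref{lem:behind} show that \emph{if $u$ does not spread}, then for each $\theta>0$
\begin{equation}\label{strip}
t\ge1,\ u(t,x)\ge\theta\quad\Longrightarrow\quad|x|\le Ct,\qquad -C\le x\cdot e-ct\le C_1(1+D(x)).
\end{equation}
By \eqref{D}, such a solution either vanishes or is grounded. Also, the datum $\frac12\one_{B_1(Re)}$ spreads when $R$ is large, because $u(1,Re)$ is bounded below independently of $R$ and $D(Re)=o(R)$.

\section{Large time behaviour in the three ranges}\label{sec:ranges}

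\subsection{The range $c<c_0$}

The function
$$\tilde f(x,\xi,s)=\partial_sf(x,\xi,0)s-r(x)s^2$$
satisfies Hypotheses~\ref{hB} for the KPP landscape, with a larger $\Lambda$. Since $r\ge r_0$, for all small $\eps>0$ we have
$$f(x,\xi,\eps s)\ge\eps\tilde f(x,\xi,s),\qquad g(x,\eps s)\ge\eps r(x)s(1-s).$$
The second inequality gives $\eps\tilde U_0\le U_0$. By \eqref{growth}, $\tau(0,x)\le\tilde\tau(0,x)+C$, and so $W_0\subset W$.

Let $c<c_0$. By Section~\ref{sec:crit}, the equation with reaction $\tilde f$ has a spreading solution $\tilde u$ issued from a compactly supported datum at time $1$. Any solution $u$ of \eqref{eq} is positive at time $1$, so $u\ge\eps\tilde u$ for $t\ge1$ if $\eps$ is small. Take $y\in\operatorname{int}W_0$ with $y\cdot e>c$. Then $u(t,ty)\ge\eps/2$ for large $t$, which contradicts \eqref{strip} unless $u$ spreads. This proves Theorem~\ref{th:ranges}$(i)$.

\subsection{The range $c_0<c<c^*$}

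\begin{Lemma}\label{lem:stab}
If $c>c_0$, then $0$ is linearly stable for \eqref{eq}.
\end{Lemma}

\begin{proof}
Choose $\gamma\in(0,\nu)$ such that $c_0(1+4\gamma/r_0)<c$. If $\tilde U_0(t,x)\ge e^{-\gamma t}$, then \eqref{growth} and \eqref{shape}, applied in the KPP landscape, give $x\cdot e\le c_0(1+4\gamma/r_0)t+o(t)$.

Given $a>0$, choose $T$ so large that $\psi(t,x)=\tilde U_0(t+T,x)$ satisfies $\psi(0,x)\ge C^{-1}e^{-a|x|^2}$. We have just seen that $\psi\le Ce^{-\gamma t}$ where the lead is at least $\xi_0$. Moreover $\partial_sf(x,\xi,0)\le r(x)$ for all $\xi$, and $\partial_sf(x,\xi,0)\le-\nu$ for $\xi\le\xi_0$. Hence, everywhere,
$$\partial_sf(x,x\cdot e-ct,0)\le r(x)(1-\psi)+Ce^{-\gamma t}.$$
The last term is integrable in time, so the solution $\phi$ in \eqref{stab} satisfies $\phi\le C\psi$. Thus $\phi\le Ce^{-\gamma t}$ where the lead is at least $\xi_0$. In the remaining region $Ce^{-\gamma t}$ is a supersolution, and the bound extends by the maximum principle.
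\end{proof}

\begin{Lemma}\label{lem:van}
Assume that $0$ is linearly stable for \eqref{gen}. There is $C_*$, depending only on $\Lambda$, $\gamma$ and the constant in \eqref{stab} for $a=1$, with the following property. If $u_0\le\eta e^{-|x|^2}$, then $u$ vanishes if and only if
\begin{equation}\label{van}
\Lambda\int_0^t\|u(s,\cdot)\|_\infty\,ds<\gamma t-\ln(C_*\eta)\quad\text{for some }t\ge0.
\end{equation}
\end{Lemma}

\begin{proof}
Necessity is clear. Put $m(t)=\|u(t,\cdot)\|_\infty$ and $Y(t)=\exp(-\Lambda\int_0^tm)$. Since $F(t,x,u)\le(\partial_sF(t,x,0)+\Lambda m(t))u$, comparison gives $mY\le C\eta e^{-\gamma t}$. Hence $Y'\ge-\Lambda C\eta e^{-\gamma t}$. With $C_*=\Lambda C/\gamma$, condition \eqref{van} reads $Y(t)>C_*\eta e^{-\gamma t}$. It implies $\inf Y>0$, and then $m$ decays exponentially.
\end{proof}

Taking $t=0$ in \eqref{van}, we see that small multiples of any datum vanish. Together with Section~\ref{sec:crit}, this proves Theorem~\ref{th:ranges}$(ii)$. We also record that, with $\theta_0=\gamma/(2\Lambda)$, every solution that does not vanish satisfies
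\begin{equation}\label{persist}
\int_0^t\|u(s,\cdot)\|_\infty\,ds\ge2\theta_0t-C\quad\text{for all }t\ge0.
\end{equation}

\subsection{The range $c>c^*$}

If $u(t,x)\ge\theta$, then $x\cdot e\le c^*t+o(t)$ by \eqref{upper} and \eqref{shape}, while $x\cdot e\ge ct-C$ by Lemma~\ref{lem:behind}. These bounds are incompatible for large $t$. The proof of Theorem~\ref{th:ranges} is complete.

\section{Sharpness of the thresholds}\label{sec:sharp}

\subsection{An estimate on the time derivative}

In this subsection $u$ solves the general equation \eqref{gen}. We call $u$ \emph{subexponential} if the linearized equation
\begin{equation}\label{lin}
\partial_t\zeta-L\zeta=V\zeta,\qquad V(t,x)=\partial_sF(t,x,u(t,x)),
\end{equation}
has a solution with datum in $\D$ such that $\|\zeta(n,\cdot)\|_\infty\le e^{o(n)}$ as the integer $n$ tends to infinity.

\begin{Lemma}\label{lem:ae}
Let $u_0\prec v_0$. For almost every $\sigma\in(0,1)$, the solution $u_\sigma$ with datum $u_0+\sigma(v_0-u_0)$ is subexponential.
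\end{Lemma}

\begin{proof}
The function $\zeta_\sigma=\partial_\sigma u_\sigma$ is positive and solves the equation linearized at $u_\sigma$, with datum $v_0-u_0$. By \eqref{gaussu} and $v\le1$,
$$\int_0^1\|\zeta_\sigma(n,\cdot)\|_{L^1}\,d\sigma=\int_{\R^N}(v-u)(n,x)\,dx\le Cn^N.$$
So $\sum_nn^{-N-2}\|\zeta_\sigma(n,\cdot)\|_{L^1}<\infty$ for almost every $\sigma$. Finally, $\|\zeta_\sigma(n+1,\cdot)\|_\infty\le C\|\zeta_\sigma(n,\cdot)\|_{L^1}$.
\end{proof}

A \emph{path} of length $n$ is a sequence $x_0=0,x_1,\dots,x_n$ in $\R^N$. Its \emph{energy} is $\mathcal E=\sum_{j=0}^{n-1}|x_{j+1}-x_j|^2$. The next proposition is the core of the paper.

\begin{Prop}\label{prop:key}
Assume that $0$ is linearly stable and that $u$ is subexponential. There are $M,\beta>0$ and $\theta\in(0,\theta_0]$ with the following property. For every integer $T\ge1$ there is $\kappa>0$ such that, for each large integer $n$, at least one of these statements holds:
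\begin{enumerate}[$(a)$]
\item $\partial_tu\le e^{-\kappa n}$ on $[n,n+1]\times\R^N$;
\item some path of length $n$ and energy at most $Mn$ has at least $\beta n$ indices $j\in[1,n-1]$ such that
\begin{equation}\label{last}
u(t,x_j)\ge\theta\quad\text{for all }t\in[j+2,j+2+T].
\end{equation}
\end{enumerate}
\end{Prop}

\begin{proof}
Let $S(t,s)$ be the evolution operator of \eqref{lin}, and let $\Gamma_j(x',x)$ be the kernel of $S(j+1,j)$. Define $S^0$ and $\Gamma^0_j$ in the same way for the potential $V^0=\partial_sF(t,x,0)$. Note that $|V-V^0|\le\Lambda u$.

Put $w=\partial_tu$. For $t\ge1$ this function is bounded and uniformly continuous, and $|w(1,x)|\le Ce^{-|x|^2/C}$ (Appendix~\ref{app:est}). Since $F$ is nonincreasing in $t$, the quotient $w_\eps=(u(\cdot+\eps,\cdot)-u)/\eps$ satisfies $\partial_tw_\eps-Lw_\eps\le Vw_\eps+\Lambda\eps w_\eps^2$. Letting $\eps\to0$, we obtain
\begin{equation}\label{wsub}
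w(t)\le S(t,s)w(s)\quad\text{for }1\le s\le t.
\end{equation}
Fix $n$ and $x_n$, and define a measure on the paths ending at $x_n$ by
$$dQ=w^+(1,x_1)\prod_{j=1}^{n-1}\Gamma_j(x_{j+1},x_j)\,dx_1\cdots dx_{n-1}.$$
All the estimates below are uniform in $x_n$.

\medskip\emph{Step 1: paths of large energy.} By \eqref{gauss}, the density of $Q$ is at most $C^ne^{-\mathcal E/C}$. The integral of $e^{-\mathcal E/(2C)}$ grows at most exponentially in $n$. So we can fix $M$ such that
\begin{equation}\label{Q1}
Q(\mathcal E>Mn)\le e^{-n}.
\end{equation}

\emph{Step 2: the mass of the other paths.} We claim that
\begin{equation}\label{Q2}
Q(\mathcal E\le Mn)\le e^{o(n)}.
\end{equation}
Hardy's inequality gives $\sum_{m=1}^n|x_m|^2/m^2\le4\mathcal E$. Since $\sum_{m\le\sqrt n}1/m\ge\frac12\ln n$, a path with $\mathcal E\le Mn$ has an index $m\le\sqrt n$ such that
\begin{equation}\label{hardy}
|x_m|^2/m\le8Mn/\ln n.
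\end{equation}
Let $\zeta$ be as in the definition of a subexponential solution. At such a point, \eqref{gauss} gives $\zeta(m,x_m)\ge e^{-Cn/\ln n}$, whereas $S(m,1)w^+(1)\le Ce^{\Lambda\sqrt n}$. So the paths satisfying \eqref{hardy} for a given $m$ have mass at most
$$e^{Cn/\ln n}\,[S(n,m)\zeta(m)](x_n)=e^{Cn/\ln n}\,\zeta(n,x_n).$$
Summing over $m\le\sqrt n$ proves \eqref{Q2}.

\medskip\emph{Step 3: paths that avoid the population.} Set $\beta=\gamma/(20\Lambda)$. Call an index $j\in[1,n-1]$ \emph{active} if $u(j+2,x_j)\ge2\theta$. We claim that, if $\theta$ is small enough,
\begin{equation}\label{Q3}
Q\big(\mathcal E\le Mn,\ \text{at most $4\beta n$ indices are active}\big)\le Ce^{-\gamma n/2}.
\end{equation}
Suppose that $j$ is not active. For any $R$, Harnack's inequality gives $u\le C_R\theta$ on $[j,j+1]\times B_R(x_j)$. Duhamel's formula then yields
$$\Gamma_j(x',x_j)-\Gamma_j^0(x',x_j)\le\Lambda e^\Lambda\Big(C_R\,\theta\,p(1,x',x_j)+\sup_{0<s\le1,\ |y-x_j|\ge R}p(s,y,x_j)\Big).$$
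On the set $|x'-x_j|^2\le M/\beta$, the kernel $\Gamma^0_j$ is bounded below. Choosing first $R$ large and then $\theta\le\theta_0$ small, we get $\Gamma_j\le e^{\gamma/4}\Gamma^0_j$ there. In all cases $\Gamma_j\le e^\Lambda\Gamma_j^0$.

A path in \eqref{Q3} has at most $\beta n$ steps with $|x_{j+1}-x_j|^2>M/\beta$. For such a path, therefore,
$$\prod_j\Gamma_j\le e^{\gamma n/4+5\Lambda\beta n}\prod_j\Gamma^0_j=e^{\gamma n/2}\prod_j\Gamma^0_j.$$
For small $a$, the solution $\phi$ in \eqref{stab} satisfies $w^+(1,\cdot)\le C\phi(1,\cdot)$, by \eqref{gauss}. Hence $S^0(n,1)w^+(1)\le Ce^{-\gamma n}$, and \eqref{Q3} follows. Note that $M$, $\beta$ and $\theta$ do not depend on $T$.

\medskip\emph{Step 4: the loss near points where $u$ decreases.} Let $\ell=(T+2)\sqrt{M/\beta}$. For $i\ge2$ put
$$E_i=\big\{x':\ w(s,x)\le-\theta/T\text{ for some }s\in[i-1,i]\text{ and }x\in\overline B_\ell(x')\big\}.$$
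Let $x'\in E_i$, and let $(s,x)$ be as in this definition. By uniform continuity there are $\eps>0$, independent of $i$ and $x'$, and $s'\in[i-1,i-\eps]$ such that $w(s',\cdot)\le-\theta/(2T)$ on $B_\eps(x)$. By \eqref{gauss}, $[S(i,s')w^-(s')](x')\ge\kappa_1$ for some $\kappa_1>0$ independent of $i$ and $x'$. Using \eqref{wsub} twice, we find
$$w(i,x')\le[S(i,s')w^+(s')](x')-\kappa_1\le[S(i,i-1)w^+(i-1)](x')-\kappa_1.$$
The function $S(i,i-1)w^+(i-1)$ is nonnegative and bounded uniformly in $i$. So there is $\kappa_0\in(0,1)$ such that, on all of $\R^N$,
$$w^+(i)\le(1-\kappa_0\one_{E_i})\,S(i,i-1)w^+(i-1).$$
Iterating this inequality gives
\begin{equation}\label{Q4}
w(n,x_n)\le\int(1-\kappa_0)^{\mathcal N}\,dQ,\qquad\mathcal N=\#\{i\in[2,n]:\ x_i\in E_i\}.
\end{equation}

\emph{Step 5: counting.} Suppose that $(b)$ fails. Consider a path with $\mathcal E\le Mn$ and more than $4\beta n$ active indices. We discard three kinds of indices $j$.
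\begin{itemize}
\item Those satisfying \eqref{last}. There are fewer than $\beta n$.
\item Those with $j>n-T-2$. There are at most $\beta n$ if $n$ is large.
\item Among the others, those with $|x_i-x_j|>\ell$ for some $i\in[j,j+T+2]$. For these, the $T+2$ steps following $j$ have energy larger than $\ell^2/(T+2)$. Each step is counted at most $T+2$ times, so there are at most $(T+2)^2Mn/\ell^2=\beta n$ such indices.
\end{itemize}
At least $\beta n$ active indices remain. For each of them, $u(\cdot,x_j)$ falls from at least $2\theta$ to below $\theta$ during $[j+2,j+2+T]$. Hence $w(s,x_j)\le-\theta/T$ for some $s$ in the interior of this interval, and $x_i\in E_i$ for $i=\lceil s\rceil$. Each $i$ arises from at most $T$ values of $j$. Thus $\mathcal N\ge\beta n/T$.

Inserting \eqref{Q1}, \eqref{Q2} and \eqref{Q3} in \eqref{Q4}, we conclude that
$$w(n,x_n)\le e^{-n}+Ce^{-\gamma n/2}+(1-\kappa_0)^{\beta n/T}e^{o(n)}.$$
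Since $x_n$ is arbitrary, \eqref{wsub} now gives $(a)$ for a suitable $\kappa>0$.
\end{proof}

\subsection{The threshold in the speed}

We return to \eqref{eq}.

\begin{Lemma}\label{lem:open}
Consider pairs $(c,u_0)$ with $c\in(c_0,c^*)$ and $u_0\in\D$ supported in a fixed ball. For the topology of $\R\times L^1$, both spreading and vanishing are open properties.
\end{Lemma}

\begin{proof}
For each $t>0$, $u(t,\cdot)\in L^\infty$ depends continuously on $(c,u_0)$. Fix $z\in Z$ with $z\cdot e>c$. By \eqref{D}, a spreading solution satisfies \eqref{crit} at some point, with $\theta=1/2$ and strict inequalities. This persists under perturbation.

For vanishing, fix $c'\in(c_0,c)$. By monotonicity, the constants in \eqref{stab} for the speed $c'$ are valid for all larger speeds. One value of $\eta$ serves in Lemma~\ref{lem:van} for all data supported in the ball, and \eqref{van} persists under perturbation.
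\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:speed}]
The solution $u^c$ with datum $u_0$ is nonincreasing in $c$. Let $c(u_0)$ be the supremum of the speeds for which it does not vanish. Theorem~\ref{th:ranges} gives $c(u_0)\in[c_0,c^*]$.

Let $c<c(u_0)$, and choose $c'>c$ such that $u^{c'}$ does not vanish. There are $\theta>0$ and points $(t_i,x_i)$ with $t_i\to\infty$ at which $u^c\ge u^{c'}\ge\theta$. Lemma~\ref{lem:behind}, applied to $u^{c'}$, gives $x_i\cdot e-ct_i\ge(c'-c)t_i-C$. In view of \eqref{strip} and \eqref{D}, $u^c$ spreads. If $c=c(u_0)\in(c_0,c^*)$, Lemma~\ref{lem:open} excludes both spreading and vanishing, so the solution is grounded.
\end{proof}

\subsection{Slow sites are rare along every path}\label{sec:sparse}

An \emph{animal} is a subset of $\Z^N$ that contains $0$ and is connected for the nearest neighbour relation. For $z\in Z$ and $D=D_z$, set
$$G_n(R)=\max\big\{\#\{a\in\mathcal A:\ D(a)>R\}:\ \mathcal A\text{ is an animal with at most $n$ sites}\big\}.$$
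The following lemma is the only step in the proof of Theorem~\ref{th:main} that uses its extra assumption on the landscape.

\begin{Lemma}\label{lem:sparse}
In the three cases of Theorem~\ref{th:main}, almost surely,
$$\lim_{R\to\infty}\ \liminf_{n\to\infty}\ G_n(R)/n=0\quad\text{for every }z\in Z.$$
\end{Lemma}

\begin{proof}
In the periodic case $\tau^\rho(a)<h$ for every $a\in\Z^N$, so $D_0=0$ and $D$ is bounded. If $N=1$, then $G_n(R)\le\#\{|a|\le n:D(a)>R\}$. By the ergodic theorem, $\limsup_nG_n(R)/n\le2\,\Pb(D(0)>R)$, which tends to $0$ as $R\to\infty$.

Assume now a finite range of dependence. The variable $\tau^\rho(a)$ depends only on the landscape in $B_\rho(a)$. So the terms of $S_m(a)$ are bounded, have the same negative mean, and split into a fixed number of independent families. Hoeffding's inequality gives
$$\Pb(S_m(a)>0)\le Ce^{-m/C}.$$
If $a\in\Z^N$ and $D(a)>R$, then $D_0(a)>R$, and so $S_m(a)>0$ for some $m\ge R/T_k$. For a fixed large integer $q$, the events $\{S_m(a)>0\}$ are independent as $a$ ranges over a coset of $(qm\Z)^N$. We apply Lemma~\ref{lem:animal} to each of the $(qm)^N$ cosets and obtain
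$$\E\,G_n(R)\le Cn\sum_{m\ge R/T_k}m^Ne^{-m/(CN)}.$$
The sum tends to $0$ as $R\to\infty$. Fatou's lemma and monotonicity in $R$ finish the proof.
\end{proof}

In the finite range case the proof also gives $\Pb(D_0(a)>R)\le Ce^{-R/C}$. By the Borel--Cantelli lemma, $D(x)=O(\ln|x|)$ almost surely. With \eqref{strip}, this yields the bounds on the lead stated after Theorem~\ref{th:main}.

\subsection{The threshold in the initial datum}

We now prove Theorem~\ref{th:main}, for a landscape satisfying the conclusion of Lemma~\ref{lem:sparse}. Fix $c\in(c_0,c^*)$ and $z\in Z$ with $z\cdot e>c$. By Lemma~\ref{lem:stab}, $0$ is linearly stable.

\begin{proof}[Proof of $(iii)$]
Suppose that $u$ is grounded and subexponential. Let $M$, $\beta$, $\theta$ be given by Proposition~\ref{prop:key}. Let $C_1$ be the constant in \eqref{strip} for this $\theta$. In this proof, $C$ never depends on $T$.

\medskip\emph{Step 1: alternative $(b)$ occurs at every scale.} We claim that there is an integer $H$ such that, for every $T$ and all large $n$, statement $(b)$ holds for some length $m\in[n,Hn]$.

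Take $H\ge4/\theta_0$, and suppose that $(a)$ holds for all these lengths. By \eqref{persist}, if $n$ is large there are $t\in[\theta_0Hn/4,Hn]$ and $x$ with $u(t,x)\ge\frac54\theta_0$. Integrating $(a)$ from $n$ to $t$ gives $u(n,x)\ge\theta_0$ for large $n$. Lemma~\ref{lem:behind}, used at the times $t$ and $n$, yields
$$c\,\theta_0Hn/4-C\le x\cdot e\le Cn.$$
This is false if $H$ was chosen large enough. The claim follows.

\medskip\emph{Step 2: the path runs through large slow balls.} Fix $R\ge2\sqrt N$. Consider the path of length $m$ given by Step 1. Let $J$ be the set of indices satisfying \eqref{last}, so that $\#J\ge\beta n$. For $j\in J$ put
$$\ell_j=x_j\cdot e-c(j+2),\qquad\rho_j=\ell_j/(4C_1).$$
The lower bound in \eqref{strip} at time $j+2+T$ gives $\ell_j\ge cT-C$. We fix $T$ so large that every $\rho_j$ exceeds $R$. The upper bound in \eqref{strip} at time $j+2$ gives $D(x_j)\ge4\rho_j-1\ge2\rho_j$. Since $D$ is $1$-Lipschitz,
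$$D>R\quad\text{on }B_{\rho_j}(x_j).$$

Select disjoint balls among these, greedily, in order of decreasing radius. Let $J'\subset J$ be the set of selected indices. For each $j\in J$ there is $i\in J'$ with $\rho_j\le\rho_i$ and $|x_j-x_i|\le2\rho_i$. Then
$$c|j-i|\le|x_j-x_i|+|\ell_j-\ell_i|\le(2+4C_1)\rho_i.$$
So at most $C\rho_i$ indices $j$ correspond to a given $i$. It follows that
$$\sum_{i\in J'}\rho_i\ge2\beta'n,$$
where $\beta'>0$ does not depend on $R$ or $n$.

\medskip\emph{Step 3: an animal with many slow sites.} Let $a_j$ be a lattice point nearest to $x_j$. Join consecutive points $a_j$ by shortest lattice paths. Since $\sum_j|x_{j+1}-x_j|\le\sqrt M\,m$, we obtain an animal with at most $Cn$ sites.

For each $i\in J'$, the ball $B_{\rho_i}(x_i)$ contains a straight lattice segment that starts at $a_i$ and has at least $\rho_i/2$ sites. These segments are disjoint, and $D>R$ on them. Shorten them until they have $\lceil\beta'n\rceil$ sites in all, and attach them to the animal. This shows that $G_{C_2n}(R)\ge\beta'n$ for all large $n$, with an integer $C_2$ independent of $R$. As $G_n(R)$ is nondecreasing in $n$,
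$$\liminf_{n\to\infty}G_n(R)/n\ge\beta'/C_2\quad\text{for every large }R.$$
This contradicts Lemma~\ref{lem:sparse}. So a grounded solution is not subexponential, which gives $(iii)$.
\end{proof}

\begin{proof}[Proof of $(i)$ and $(ii)$]
Suppose that $u_0\prec v_0$, that $u$ does not vanish and that $v$ does not spread. By comparison, the solutions with data $u_0+\sigma(v_0-u_0)$, $0<\sigma<1$, neither vanish nor spread. They are thus all grounded, and by $(iii)$ none of them is subexponential. This contradicts Lemma~\ref{lem:ae} and proves $(i)$.

For $(ii)$, let $\sigma_*$ be the supremum of the parameters for which $u_\sigma$ vanishes, with $\sigma_*=0$ if there are none. Vanishing for $\sigma<\sigma_*$ follows by comparison. If $\sigma>\sigma_*$, apply $(i)$ to $u_{0,\sigma'}\prec u_{0,\sigma}$ with $\sigma'\in(\sigma_*,\sigma)$. Finally, let $0<\sigma_*<\infty$. The data with $\sigma\le\sigma_*+1$ are supported in a fixed ball, so Lemma~\ref{lem:open} shows that $u_{\sigma_*}$ neither spreads nor vanishes.
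\end{proof}

\section{The case of arbitrary landscapes and reactions}\label{sec:gen}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
By Lemma~\ref{lem:ae} there is a subexponential solution $\bar u$ with $u\le\bar u\le v$. It does not vanish. Let $\theta\le\theta_0$ be given by Proposition~\ref{prop:key} for $\bar u$, and fix an integer $T$.

If $(b)$ holds for some $n$, then \eqref{last} gives the required interval. Otherwise $(a)$ holds for all large $n$. Then there is $t_*$ such that
$$\int_{t_*}^\infty\sup_x(\partial_t\bar u)^+\,dt\le\theta_0/2.$$
By \eqref{persist} there are $t\ge t_*+T$ and $x$ with $\bar u(t,x)\ge\frac32\theta_0$. Hence $\bar u(\cdot,x)\ge\theta_0$ on $[t_*,t]$, which again gives the required interval.

For \eqref{eq}, suppose that $v(\cdot,x)\ge\theta$ on $[t,t+T]$ with $t\ge1$. Lemma~\ref{lem:behind} at time $t+T$ gives $x\cdot e-ct\ge cT-C$. Since $T$ is arbitrary, the lead is unbounded on $\{v\ge\theta\}$.
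\end{proof}

As an application, let the landscape be periodic and let $c=c^*>c_0$. Then $\tau(0,k)\ge\mu(k)$ for all $k\in\Z^N$, by the definition of $\mu$. By \eqref{sub} and \eqref{upper}, every solution $v$ satisfies $x\cdot e\le c^*t+C$ on the set $\{t\ge1,\ v\ge\theta\}$, for each $\theta>0$. Every $u_0\in\D$ has some $v_0\in\D$ with $u_0\prec v_0$. So Theorem~\ref{th:gen} and Lemma~\ref{lem:stab} show that all solutions vanish at the speed $c^*$.

\appendix
\section{Auxiliary lemmas}

\subsection{Parabolic estimates}\label{app:est}

The heat kernel $p$ of $L$ has integral $1$ in each space variable, and satisfies Aronson's bounds \cite{A}
\begin{equation}\label{gauss}
C^{-1}t^{-N/2}e^{-C|x-y|^2/t}\le p(t,x,y)\le Ct^{-N/2}e^{-|x-y|^2/(Ct)},\qquad t>0.
\end{equation}
If a potential bounded by $\Lambda$ is added, the kernel over a time span $t$ lies between $e^{-\Lambda t}p$ and $e^{\Lambda t}p$.

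A solution $u$ of \eqref{gen} solves such a linear equation, with potential $F(t,x,u)/u$. For data in $\D$ it therefore satisfies
\begin{equation}\label{gaussu}
u(t,x)\le Ce^{\Lambda t-|x|^2/(Ct)},\qquad t\ge1/2.
\end{equation}
The following facts are standard; see \cite{Li}. For $t\ge1$, Harnack's inequality gives
$$\sup_{[t,t+1]\times B_R(x)}u\le C_R\,u(t+2,x),\qquad u(t,x)\le C_R\inf_{B_R(x)}u(t+1,\cdot).$$
The potential $F(t,x,u)/u$ is uniformly H\"older continuous for $t\ge1/2$. By the interior Schauder estimates, $\nabla u$ and $\partial_tu$ are bounded and uniformly H\"older continuous for $t\ge1$. They also give $|\partial_tu(1,x)|\le C\sup_{[1/2,1]\times B_1(x)}u$, which has Gaussian decay by \eqref{gaussu}.

\subsection{Proof of Lemma~\ref{lem:hair}}\label{app:hair}

Choose $R_0$ such that the principal Dirichlet eigenvalue of $-L$ in any ball of radius $R_0$ is at most $r_0/4$. Let $\varphi_y$ be the positive eigenfunction in $B_{R_0}(y)$ with maximum $1$. The gradient estimate and Harnack's inequality give $\varphi_y(y)\ge m_0>0$, uniformly in $y$ and $A$. If $\rho\ge4/r_0$ and $\alpha>0$, then
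\begin{equation}\label{subsol}
\min\{\alpha e^{r_0t/4},1/4\}\,\varphi_y(x)
\end{equation}
is a subsolution in $B_{R_0}(y)$ for the reaction $r_0s(1-s)-s/\rho$.

Let $R'>R$ and $\rho\ge R'+R_0+1$. Comparison with the linear Dirichlet problem in $B_{R'+R_0+1}(x_0)$ gives $q(1,\cdot)\ge\alpha$ on $B_{R'+R_0}(x_0)$, with $\alpha=\alpha(R',\theta)>0$. By \eqref{subsol}, we have $q\ge m_0/4$ on $[T',T]\times B_{R'}(x_0)$, for some $T'=T'(R',\theta)$.

Let $Y'=r_0Y(1-Y)$ with $Y(0)=m_0/4$, and choose $T''$ such that $Y(T'')\ge1-\eps/2$. If $[t,t+T'']\subset[T',T]$, the maximum principle in $B_{R'}(x_0)$ gives
$$q(t+s,x)\ge Y(s)-e^{Cs}\Big(\frac1\rho+e^{\sqrt{1+|x-x_0|^2}-R'}\Big),\qquad0\le s\le T'',$$
where $C$ depends only on $N,\Lambda,r_0$. Choose $R'$, and then $\rho$, so large that the subtracted term is less than $\eps/2$ on $\overline B_R(x_0)$. The lemma follows with $T=2(T'+T'')$. \qed

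\subsection{A bound for lattice animals}

The next estimate belongs to the theory of greedy lattice animals \cite{CGGK,M}. We include its short proof.

\begin{Lemma}\label{lem:animal}
Let $(X_a)_{a\in\Z^N}$ be independent variables with values in $\{0,1\}$ and $\Pb(X_a=1)\le\pi$, where $0<\pi\le1$. Then
$$\E\max_{\mathcal A}\sum_{a\in\mathcal A}X_a\le Cn\pi^{1/N},$$
where the maximum is over animals with at most $n$ sites and $C$ depends only on $N$.
\end{Lemma}

\begin{proof}
Put $l=\lceil\pi^{-1/N}\rceil$. If $n<l$, then $n\pi^{1/N}\le1$. Summing over $[-n,n]^N$ gives the bound $(3n)^N\pi\le3^Nn\pi^{1/N}$.

If $n\ge l$, partition $\Z^N$ into cubes of side $l$. An animal is covered by a walk of at most $2n$ steps. It therefore meets at most $q=\lceil Cn/l\rceil$ cubes, and these form a connected family containing the cube of the origin. There are at most $C^q$ such families. The sum $X$ of the variables over one family satisfies $\E e^X\le\exp((e-1)\pi l^Nq)\le C^q$. By Jensen's inequality, $\E\max X\le\ln\sum\E e^X\le Cq\le Cn\pi^{1/N}$.
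\end{proof}

\end{document}
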